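\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Oh{\mathcal{O}}
\newcommand\CR{\mathcal{R}}
\newcommand\I{\mathcal{I}}
\newcommand\PP{\mathcal{P}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\WF{WF}
\DeclareMathOperator\Op{Op}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Pseudo-orbits and sharp propagation through trapped sets]{Pseudo-orbits and sharp propagation through trapped sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a semiclassical propagation theorem at an arbitrary compact subset of phase space. Nontrapping bounds propagate everywhere off the chain recurrent set, and they do so with an explicit constant, the largest norm of a weighted Volterra operator along pseudo-orbits. This strengthens a theorem of Datchev and Vasy, which concerns isolated invariant sets and gives no constant. For polynomially bounded resolvents we obtain lossless estimates in which both cutoffs may meet the trapped set. The constant is exact for hyperbolic trapped sets. For arbitrary trapping it is the best one which is stable under $C^1$ small perturbations of the Hamiltonian.
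\end{abstract}

\maketitle

\section{Introduction}

Trapping makes the semiclassical resolvent larger than the nontrapping bound $Ch^{-1}$. Datchev and Vasy \cite{DV} showed that, if the resolvent is polynomially bounded, this bound is restored by microlocal cutoffs which vanish near the trapped set. Here we determine how much of the trapped set the cutoffs have to avoid, and what the constant $C$ is. We begin with an example.

Let $(X,g)$ be the catenoid, and let $\chi\in C_0^\infty(X;\R)$ vanish near its neck. By \cite{DV} and the bounds of Christianson \cite{c07,c08}, the resolvent cut off by $\chi$ is $\Oh(h^{-1})$. Our results give
\begin{equation}\label{e:catenoid}
\limsup_{h\to0}\,h\,\|\chi(h^2\Delta_g-1-i0)^{-1}\chi\|=\frac1\pi\sup_\gamma\int_\gamma\chi^2\,ds,
\end{equation}
where $\gamma$ ranges over geodesics and $ds$ is arclength. Thus winding around the neck costs nothing, even in the constant. For a general trapped set one must also allow curves which drift slowly from one geodesic to another.

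To describe these, let $p$ be a real smooth function on $T^*X$, fix a complete Riemannian metric on $T^*X$, and let $K\subset T^*X$ be compact, with open $\eps$-neighborhood $K^\eps$. An \emph{$\eps$-orbit along $K$} is a piecewise $C^1$ curve
\[
\gamma\colon[0,T]\to K^\eps,\qquad \sup|\dot\gamma-H_p(\gamma)|<\eps,
\]
of any duration $T\ge0$. For $\rho,\rho'\in K$ we say that $\rho$ \emph{precedes} $\rho'$, and write $\rho\preceq\rho'$, if for every $\eps>0$ some $\eps$-orbit leads from $\rho$ to $\rho'$. The \emph{chain recurrent set} $\CR(K)$ consists of the points of $K$ which, for every $\eps>0$, lie on a closed $\eps$-orbit of duration at least $1$. These are the notions of Conley \cite{Con}, written with curves in place of jumps. Given $a,b\in C_0^\infty(T^*X)$, define an operator on $L^2(0,T)$ and a constant by
\begin{equation}\label{e:kappa}
\I_\gamma(a,b)\phi(t)=a(\gamma(t))\int_0^tb(\gamma(s))\phi(s)\,ds,\qquad
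\kappa_K(a,b)=\lim_{\eps\to0}\ \sup_{\eps\text{-orbits }\gamma}\|\I_\gamma(a,b)\|.
\end{equation}
When $|a|=|b|$ we have $\|\I_\gamma(a,b)\|=\frac2\pi\int_0^T|a(\gamma(t))|^2dt$. We will see that $\kappa_K(a,b)$ is finite exactly when
\begin{equation}\label{e:cond}
\rho\in K\cap\supp b,\quad\rho'\in K\cap\supp a,\quad\rho\preceq\rho'\qquad\Longrightarrow\qquad\rho,\rho'\notin\CR(K).
\end{equation}

Now let $(X,g)$ be complete, let $P=h^2\Delta_g+V$ with $V\in C^\infty(X;\R)$ bounded, let $p=|\xi|_g^2+V$, and fix $E\in\R$. We assume convexity at infinity: for some proper $r\in C^\infty(X;[0,\infty))$ and some $r_0$,
\begin{equation}\label{e:convex}
p=E,\quad r\ge r_0,\quad H_pr=0\qquad\Longrightarrow\qquad H_p^2r>0.
\end{equation}
Put $\Sigma_s=\{p=E,\ r\le s\}$. Given $a$ and $b$, choose $r_1>r_0$ with $r<r_1$ on their supports, take $K=\Sigma_{r_1}$, and write $\kappa(a,b)=\kappa_K(a,b)$. This number does not depend on $r_1$. Let $\lambda=\lambda(h)$ satisfy $\re\lambda\to E$ and $-\Oh(h^\infty)\le\im\lambda\le1$. We assume that the resolvent $R_h(\lambda)$ is polynomially bounded and outgoing in the sense of \S\ref{s:def}. The outgoing condition holds on asymptotically conic and even asymptotically hyperbolic manifolds; see \S\ref{s:out}.

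\begin{thm}\label{t:res}
Under these assumptions, for all $a,b\in C_0^\infty(T^*X)$,
\[
\limsup_{h\to0}\,h\,\|\Op(a)R_h(\lambda)\Op(b)\|\le\kappa(a,b).
\]
The right side is finite if and only if \eqref{e:cond} holds. In particular, it is finite whenever $a$ and $b$ vanish near the chain recurrent set.
\end{thm}

The hypothesis of \cite[Theorem 1.1]{DV} implies \eqref{e:cond}; see Remark~\ref{r:DVres}. There $\supp a$ has to miss the whole trapped set and $\supp b$ has to miss entire components of it, whereas here both cutoffs may be nonzero on any trapped trajectory which is not chain recurrent. By passing to subsequences one gets uniform bounds for $\re\lambda$ in a compact interval on which the hypotheses hold.

Our next result says that neither the constant nor the chain recurrent set can be improved. Let $\PP_\delta$ be the set of real $w\in C_0^\infty(T^*X)$ with $\|w\|_{C^1}\le\delta$ and support in $\{r\le r_1+1,\ |p-E|\le1\}$. Put $P_w=P+\frac12(\Op(w)+\Op(w)^*)$ and
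\[
N_h(w)=\sup_{|\tau-E|\le h^{1/4}}h\,\|\Op(a)(P_w-\tau-ih^2)^{-1}\Op(b)\|.
\]
At these spectral parameters the polynomial bound is automatic, whatever the trapping. Let $\kappa_0(a,b)$ be the supremum of $\|\I_\gamma(a,b)\|$ over true bicharacteristics in $p^{-1}(E)$.

\begin{thm}\label{t:sharp}
Let $\dim X\ge2$, assume \eqref{e:convex}, and suppose that the resolvent of $P$ is outgoing at the above spectral parameters.
\begin{enumerate}
\item If \eqref{e:cond} holds, or if it fails for a pair with $b(\rho)a(\rho')\ne0$, then
\[
\lim_{\delta\to0}\sup_{w\in\PP_\delta}\liminf_{h\to0}N_h(w)=\lim_{\delta\to0}\sup_{w\in\PP_\delta}\limsup_{h\to0}N_h(w)=\kappa(a,b).
\]
\item If $ab\ne0$ at some point of $\CR(K)$, then every $\PP_\delta$ contains a $w$ with $N_h(w)\to\infty$.
\item Suppose that $dp\ne0$ on $p^{-1}(E)$, and that the trapped set at energy $E$ is hyperbolic and disjoint from $\supp a\cup\supp b$. Then
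\[
\lim_{h\to0}N_h(0)=\kappa(a,b)=\kappa_0(a,b).
\]
\end{enumerate}
If $V<E$ everywhere, then (1) and (2) also hold with $\PP_\delta$ replaced by the set of real potentials $w\in C_0^\infty(X)$ with $\|w\|_{C^1}\le\delta$ and support in $\{r\le r_1+1\}$.
\end{thm}

Lossless estimates in the presence of trapping go back to Burq \cite{Burq} and Cardoso and Vodev \cite{CV}, who use cutoffs supported near infinity and need no polynomial bound. For other cutoffs that bound cannot be omitted, as Datchev and Jin \cite{DJ} have shown. For normally hyperbolic trapping, Hintz and Vasy \cite{HV} allow cutoffs which vanish only at the trapped set, and our theorems do not contain theirs. The closest earlier result about constants is due to Galkowski, Spence and Wunsch \cite{GSW}. They treat nontrapping manifolds with Euclidean ends, where they use the Volterra operator to show that the optimal constant is $2/\pi$ times the longest time a ray spends in a ball. We know of no earlier counterpart of this for trapping geometries.

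Theorem~\ref{t:res} comes from a propagation theorem with no dynamical hypothesis. Let $X$ be any manifold with a smooth density, and let $P$ be a formally self adjoint semiclassical pseudodifferential operator with real, $h$-independent principal symbol $p$. Let $K\subset T^*X$ be any compact set and $W\subset T^*X$ any open set, and put
\[
\Omega=\{\rho\in W:\ \text{no point of }K\setminus W\text{ precedes }\rho\}.
\]
This is an open set containing $W\setminus K$. Our main result is the following.

\begin{thm}\label{t:main}
Let $u$ be polynomially bounded and let $(P-\lambda)u=f$, where $\lambda$ is bounded and $\im\lambda\ge-\Oh(h^\infty)$.
\begin{enumerate}
\item Suppose that $f$ is $\Oh(1)$ on $W$ and $u$ is $\Oh(h^{-1})$ on $W\setminus K$. Suppose also that, for some $N$ and some $m=m(h)\in[1,h^{-N}]$, $f$ is $\Oh(1/m)$ and $u$ is $\Oh(m/h)$ on $W\cap\CR(K)$; this is so if $\WF_hf$ misses that set. Then $u$ is $\Oh(h^{-1})$ on $\Omega\setminus\CR(K)$.
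\item Suppose that $u$ is $o(h^{-1})$ on $W\setminus K$ and that $f-\Op(b)v$ is $\Oh(h^\infty)$ on $W$, where $\|v\|\le1$ and $b\in C_0^\infty(T^*X)$ has support disjoint from $W\cap\CR(K)$. Then, for every $a\in C_0^\infty(\Omega\setminus\CR(K))$,
\[
\limsup_{h\to0}\,h\,\|\Op(a)u\|\le\kappa_K(a,b)<\infty.
\]
\end{enumerate}
\end{thm}

Part (1) contains \cite[Theorem 1.3]{DV} and its extension \cite[Theorem 4]{DV2}; see Remark~\ref{r:DV}. Those theorems concern an isolated invariant set $\Gamma$ and say nothing on $\Gamma$ itself, although they can be applied to several such sets in succession to reach connecting trajectories, as in \cite[\S5.3]{DV}. Taking $W=T^*X$ and applying (1) to $h^{-N}u$, we also see that if the wave front set $K$ of an $\Oh(h^\infty)$ quasimode is compact, then $K=\CR(K)$.

One might hope to replace $\CR(K)$ by the nonwandering set, and pseudo-orbits by true orbits. In \S\ref{s:example} we show that this is false for pseudodifferential operators, and that the principal symbol does not even determine the order of the cutoff resolvent. For an individual Schr\"odinger operator with nonhyperbolic trapping, we prove only that the limit points of $N_h(0)$ lie between $\kappa_0$ and $\kappa$.

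As in \cite{DV}, the proof is an iterated commutator estimate, with a commutant which is constant near the set where $u$ is not controlled. Our commutant solves a Riccati inequality, and we obtain it as the value of an optimal control problem over all $\eps$-orbits. For a single linear system this value is the available storage of Willems \cite{Wil}. The supremum over $\eps$-orbits makes it locally constant near $\CR(K)$ and leaves room to smooth it. Enlarging the set of admissible curves for this purpose is an idea from the theory of Lyapunov and time functions; see \cite{Con,FP,BS}. For the converse we turn pseudo-orbits into orbits by small perturbations, in the spirit of the $C^1$ closing lemma of Rifford \cite{Rif}, and we test the resolvent on coherent states, as do Bony, Burq and Ramond \cite{BBR}.

Notation is collected in \S\ref{s:def}, and \S\ref{s:line} explains the Riccati inequality on the line. Theorem~\ref{t:main} is proved in \S\ref{s:general}. In \S\ref{s:app} we prove Theorems~\ref{t:res} and~\ref{t:sharp} and give the counterexample. The outgoing condition and the catenoid are discussed in \S\ref{s:out}.

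\section{Definitions and notation}\label{s:def}

For the semiclassical calculus we refer to \cite{Zw} and \cite[Appendix E]{DZ}.

\begin{itemize}
\item Unmarked norms are $L^2$ norms or $L^2\to L^2$ norms. Symbols denoted by lower case letters are independent of $h$. Operators are properly supported, and $\Op$ is a left quantization built from a fixed atlas, so that $\Op(\chi)=\chi$ for functions $\chi$ on $X$. The microsupport of $\Op(c)$ lies in $\supp c$, and $\Op(c)$ is microlocally a multiple of the identity near each point outside $\supp dc$. The principal symbol of $\frac ih[P,\Op(c)]$ is $H_pc$.

\item A family $u$ is \emph{polynomially bounded} if for each $\chi\in C_0^\infty(X)$ there is $N$ with $\|\chi u\|_{H_h^{-N}}=\Oh(h^{-N})$. It is $\Oh(m)$ at $\rho$ if $\|\Op(c)u\|=\Oh(m)$ for some $c\in C_0^\infty(T^*X)$ with $c(\rho)\ne0$, and it is $\Oh(m)$ on a set if it is so at each point. The same convention applies to $o(m)$ and $\Oh(h^\infty)$. By elliptic regularity the bound then holds for every operator with compact microsupport in that set. The points of $T^*X$ where $u$ is not $\Oh(h^\infty)$ form $\WF_hu$.

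\item We use the sharp G\aa rding inequality in this form. Let $D$ be self adjoint, of order $0$ in $h$, with compact microsupport and nonnegative principal symbol. If $c\in C_0^\infty(T^*X)$ is $1$ near the microsupport and $u$ is polynomially bounded, then
\[
\la Du,u\ra\ge-Ch\|\Op(c)u\|^2-\Oh(h^\infty).
\]

\item $R_h(\lambda)\colon L^2_{\mathrm{comp}}\to L^2_{\mathrm{loc}}$ denotes $(P-\lambda)^{-1}$, its limit on the real axis, or its continuation. It is a right inverse of $P-\lambda$, and a left inverse on $C_0^\infty(X)$. It is \emph{polynomially bounded} if for each $\chi\in C_0^\infty(X)$ there is $N$ with $\|\chi R_h(\lambda)\chi\|=\Oh(h^{-N})$.

\item We call $R_h(\lambda)$ \emph{outgoing} if, whenever $s\ge r_0$ and $f$ is supported in $\{r\le s\}$ with $\|f\|=\Oh(h^{-N})$ for some $N$, the function $R_h(\lambda)f$ is $\Oh(h^\infty)$ on $\{p=E,\ r>s,\ H_pr<0\}$.

\item The \emph{past} of a set consists of the points of $K$ which precede one of its points. The \emph{future} is defined similarly. We write $\CR$ for $\CR(K)$ when $K$ is understood.

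\item Definition \eqref{e:kappa} is also used for continuous $a$, $b$ and for arbitrary curves. The operator $\I_\gamma(a,b)$ is bilinear in $(a,b)$, and its norm is a nondecreasing function of $|a|$ and $|b|$. It does not increase when $\gamma$ is restricted to a subinterval. A change of time with derivative $1+\Oh(\delta)$ multiplies it by $1+\Oh(\delta)$.

\item By the Arzel\`a--Ascoli theorem, a sequence of $\eps_j$-orbits with $\eps_j\to0$, restricted to time intervals of bounded length, has a subsequence converging uniformly to a bicharacteristic in $K$. We call this \emph{passing to the limit}.
\end{itemize}

\section{A commutator proof on the line}\label{s:line}

The argument is easiest to see for $P=hD_t$ on $\R$, with $\lambda=0$ and $a,b\in C_0^\infty(\R)$. The solution of $Pu=b\phi$ which vanishes near $-\infty$ is $u=ih^{-1}y$, where $y(t)=\int_{-\infty}^tb\phi$. So the cutoff resolvent is $ih^{-1}$ times the operator $\I$ of \eqref{e:kappa}. If $|a|=|b|$, the substitution $t\mapsto\int_{-\infty}^t|a|^2$ turns $\I$ into the Volterra operator on an interval of length $L=\int|a|^2$. Its norm is $2L/\pi$, which is the formula stated after \eqref{e:kappa}.

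To bound $\I$ by a commutator, suppose that a real function $q$ satisfies
\begin{equation}\label{e:ric0}
(q^2)'+|a|^2+k^{-2}|b|^2q^4\le0.
\end{equation}
Then
\[
(q^2|y|^2)'\le-|ay|^2-k^{-2}|b|^2q^4|y|^2+2q^2|b\phi y|\le-|ay|^2+k^2|\phi|^2,
\]
and integrating gives $\|ay\|\le k\|\phi\|$. This computation also suggests how to find $q$. It shows that $q(t)^2$ is at least $\int_t^\infty(|ay|^2-k^2|\phi|^2)$ whenever $y'=b\phi$ and $y(t)=1$, so the natural candidate for $q(t)^2$ is the supremum of these integrals. In the next section we take this supremum over $\eps$-orbits as well, and we prove that a smoothing of it satisfies the analogue of \eqref{e:ric0}.

\section{The general case}\label{s:general}

We first need a way to move $\eps$-orbits. Fix compactly supported vector fields $Y_1,\dots,Y_\ell$ which span the tangent space at each point of $\overline{K^2}$, and put $\Phi_z=\exp(\sum z_jY_j)$ for $z\in\R^\ell$. For small $z$ the map $z\mapsto\Phi_z(\rho)$ is a submersion, uniformly in $\rho\in K^1$. In particular, each $\rho'$ near $\rho$ equals $\Phi_z(\rho)$ with $|z|\le Cd(\rho,\rho')$. If $\gamma$ is an $\eps$-orbit with $\eps\le1$, and $|z(t)|+|\dot z(t)|\le\eta$ is small, then $\Phi_{z(t)}(\gamma(t))$ is an $(\eps+C\eta)$-orbit. Taking $z(t)$ affine, we can move the endpoints of $\gamma$ by a distance $\eta$ at the cost of increasing $\eps$ by $C\eta(1+T^{-1})$.

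\begin{lem}\label{l:dyn}
\begin{enumerate}
\item Let $\gamma_j$ be $\eps_j$-orbits, with $\eps_j\to0$, whose initial and final points converge to $\rho$ and $\rho'$. Then $\rho\preceq\rho'$. If $\rho=\rho'$ and the durations are at least $1$, then $\rho\in\CR$. The relation $\preceq$ is reflexive, transitive and closed, and $\CR$ is compact and invariant under the flow.
\item There is $c_0>0$ such that, for small $\eps$ and all $\rho\in\CR$, any two points within $c_0\eps$ of $\rho$ are joined by an $\eps$-orbit of duration at least $1$.
\item Every compact set disjoint from $\CR$ has a neighborhood $O$ such that, for small $\eps$, the time spent in $O$ by $\eps$-orbits is uniformly bounded.
\end{enumerate}
\end{lem}

\begin{proof}
If the durations in (1) tend to $0$ along a subsequence, then $\rho=\rho'$. Otherwise we move the endpoints to $\rho$ and $\rho'$. This proves the first two assertions, and closedness follows. Transitivity holds by concatenation. For invariance, extend closed $\eps_j$-orbits through $\rho\in\CR$ periodically and pass to the limit. Every point of the bicharacteristic through $\rho$ is then a limit of points on closed $\eps_j$-orbits, so it lies in $\CR$.

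For (2), move the endpoints of a closed $\eps/2$-orbit through $\rho$. For (3), note that by (1) each $\rho\notin\CR$ has a neighborhood $O_\rho$ such that, for small $\eps$, no $\eps$-orbit of duration at least $1$ has both ends in $O_\rho$. The time spent in $O_\rho$ is then at most $1$, and we take a finite cover.
\end{proof}

It follows that the past and the future of a compact set are compact.

\begin{lem}\label{l:finite}
For continuous compactly supported $a$ and $b$, the constant $\kappa_K(a,b)$ is finite if and only if \eqref{e:cond} holds. This condition persists when the supports are slightly enlarged.
\end{lem}

\begin{proof}
The last statement holds because $\preceq$ and $\CR$ are closed. Assume \eqref{e:cond}. The points which occur in pairs $(\rho,\rho')$ as on its left side form a compact set disjoint from $\CR$. Let $O$ be a neighborhood of this set as in Lemma~\ref{l:dyn}(3). By Lemma~\ref{l:dyn}(1), for small $\eps$ the conditions $s\le t$ and $b(\gamma(s))a(\gamma(t))\ne0$ force $\gamma(s),\gamma(t)\in O$. Hence the Hilbert--Schmidt norm of $\I_\gamma(a,b)$ is uniformly bounded.

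Conversely, let $\rho\preceq\rho'$ violate \eqref{e:cond}, say with $\rho'\in\CR$, and fix $\eps$. There is an $\eps/2$-orbit from $\rho$ to $\rho'$ of duration at least $1$. Move its endpoints to points $\sigma,\sigma'$ with $b(\sigma)a(\sigma')\ne0$, and follow it by $n$ copies of a closed $\eps$-orbit through $\sigma'$, which exists by Lemma~\ref{l:dyn}(2). For every curve $\gamma$ and every $t\in[0,T]$,
\begin{equation}\label{e:rankone}
\|\I_\gamma(a,b)\|\ge\|b\circ\gamma\|_{L^2(0,t)}\|a\circ\gamma\|_{L^2(t,T)}.
\end{equation}
So the norm for our curve is at least $c\sqrt n$, with $c>0$ independent of $n$. If instead $\rho\in\CR$, put the loops at the beginning.
\end{proof}

The next lemma provides the commutant.

\begin{lem}\label{l:escape}
Let $a,b\in C_0^\infty(T^*X)$, let $J$ be the past of $\supp a$, and suppose that $J\cap\CR$ is disjoint from $\supp a\cup\supp b$. Then $\kappa_K(a,b)<\infty$. For every $k>\kappa_K(a,b)$ and every open set $U\supset J$ there is a nonnegative $q\in C_0^\infty(U)$ such that $\supp dq\cap\CR=\emptyset$ and
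\begin{equation}\label{e:ric}
H_p(q^2)+|a|^2+k^{-2}|b|^2q^4\le0\quad\text{near }K.
\end{equation}
\end{lem}

\begin{proof}
Condition \eqref{e:cond} holds, so $\kappa_K(a,b)<\infty$. Take continuous compactly supported $\psi_a,\psi_b\ge0$, equal to $1$ near $\supp a$ and $\supp b$ respectively. If their supports are close enough to those of $a$ and $b$, then $\kappa_K(\psi_a,\psi_b)<\infty$, the set $\supp\psi_a$ misses $\CR$, and its past lies in $U$. Put
\[
\alpha=|a|+\eta\psi_a,\qquad\beta=|b|+\eta\psi_b.
\]
Then $\kappa_K(\alpha,\beta)\le\kappa_K(a,b)+C\eta\,\kappa_K(\psi_a,\psi_b)$, and we fix $\eta>0$ so that this is less than $k$. By Lemma~\ref{l:dyn} we can now fix a small $\eps>0$, constants $k_0<k$ and $L$, and a compact set $U_0\subset U$, such that every $\eps$-orbit satisfies
\[
\|\I_\gamma(\alpha,\beta)\|\le k_0,\qquad\int_0^T\alpha(\gamma)^2dt\le L,
\]
and begins in $U_0$ if it meets $\supp\alpha$.

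For $\rho\in K^\eps$ define
\begin{equation}\label{e:storage}
F(\rho)=\sup\int_0^T\big(\alpha(\gamma)^2y^2-k^2\phi^2\big)\,dt,\qquad y(t)=1+\int_0^t\beta(\gamma)\phi\,ds,
\end{equation}
where the supremum is over $\eps$-orbits $\gamma$ starting at $\rho$ and nonnegative $\phi\in L^2(0,T)$. Taking $T=0$ shows that $F\ge0$. Since $\alpha(\gamma)y=\alpha(\gamma)+\I_\gamma(\alpha,\beta)\phi$, we have
\[
F\le\sup_{x\ge0}\big((\sqrt L+k_0x)^2-k^2x^2\big)<\infty.
\]
Moreover $F=0$ off $U_0$. If $\gamma$ is an $\eps$-orbit, then so is $\Phi_z\circ\gamma$ for all sufficiently small $z$. Therefore $F$ is lower semicontinuous, and in particular measurable.

Let $\gamma\colon[0,t]\to K^\eps$ be an $\eps$-orbit with $t>0$. In \eqref{e:storage} we first follow $\gamma$ with a constant $\phi=c\ge0$. We then follow any competitor for $F(\gamma(t))$, with its function $\phi$ multiplied by $y(t)$. Since $y\ge1$ and $y(t)^2\ge1+2c\int_0^t\beta(\gamma)$, this gives
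\[
F(\gamma(0))\ge\int_0^t\alpha(\gamma)^2-k^2c^2t+\Big(1+2c\int_0^t\beta(\gamma)\Big)F(\gamma(t)).
\]
Optimizing in $c$, we obtain
\begin{equation}\label{e:dp}
F(\gamma(0))\ge\int_0^t\alpha(\gamma)^2+F(\gamma(t))+\frac1{k^2t}\Big(\int_0^t\beta(\gamma)\Big)^2F(\gamma(t))^2.
\end{equation}
In particular $F$ does not increase along $\eps$-orbits. By Lemma~\ref{l:dyn}(2), it is therefore constant on the ball of radius $c_0\eps$ about each point of $\CR$.

We now smooth $\sqrt F$. Let $\nu\in C_0^\infty(\R^\ell)$ be a probability density, and put
\[
q_1(\rho)=\int\sqrt{F(\Phi_z(\rho))}\,\nu(z)\,dz,\qquad\rho\in K^{\eps/2}.
\]
We take $\supp\nu$ so close to $0$ that for $z\in\supp\nu$ the following hold. The map $\Phi_z$ takes $\eps/2$-orbits to $\eps$-orbits and moves points by less than $c_0\eps/2$; the set $\Phi_z^{-1}(U_0)$ lies in a fixed compact subset of $U$; and $\alpha\circ\Phi_z\ge|a|$, $\beta\circ\Phi_z\ge|b|$. Because $z\mapsto\Phi_z(\rho)$ is a submersion, $q_1$ is the integral of $\sqrt F$ against a smooth kernel, so it is smooth. It vanishes off a compact subset of $U$, and it is locally constant near $\CR$.

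Let $\gamma$ be the bicharacteristic from $\rho\in K^{\eps/2}$, and let $t>0$ be small. Applying \eqref{e:dp} to $\Phi_z\circ\gamma$ gives
\[
\sqrt{F(\Phi_z(\rho))}\ge\Theta\Big(\sqrt{F(\Phi_z(\gamma(t)))}\Big),\qquad\Theta(x)=(A_t+x^2+B_tx^4)^{1/2},
\]
where $A_t=\int_0^t|a(\gamma)|^2$ and $B_t=k^{-2}t^{-1}(\int_0^t|b(\gamma)|)^2$ do not depend on $z$. The function $\Theta$ is convex on $[0,\infty)$, being the Euclidean norm of a vector with nonnegative convex entries. By Jensen's inequality,
\[
q_1(\rho)^2\ge A_t+q_1(\gamma(t))^2+B_t\,q_1(\gamma(t))^4.
\]
Dividing by $t$ and letting $t\to0$ shows that $q_1$ satisfies \eqref{e:ric} on $K^{\eps/2}$. We take $q=\theta q_1$, where $\theta\in C_0^\infty(K^{\eps/2};[0,1])$ is $1$ near $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $a\in C_0^\infty(\Omega\setminus\CR)$. By transitivity the past $J$ of $\supp a$ lies in $\Omega$, so we can choose an open $U\Subset\Omega$ containing $J\cup\supp a$. Suppose for the moment that
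\begin{equation}\label{e:split}
f-\Op(b)v-f_1\text{ is }\Oh(h^\infty)\text{ on }U,\qquad\supp b\cap\CR\cap U=\emptyset,
\end{equation}
with $v$ and $f_1$ polynomially bounded. Fix $k>\kappa_K(a,b)$ and take $q$ from Lemma~\ref{l:escape}. The left side of \eqref{e:ric} is supported in $U$ and is nonpositive near $K$. It is therefore at most $e^2$ everywhere, for some real $e\in C_0^\infty(U\setminus K)$.

Put $Q=\Op(q)$, $M=Q^*Q$, $A=\Op(a)$, $B=\Op(b)$, and
\[
D=-\frac ih[P,M]-A^*A-k^{-2}MBB^*M+\Op(e)^*\Op(e).
\]
The principal symbol of $D$ is nonnegative. Its microsupport lies in
\[
\supp dq\cup\supp a\cup(\supp q\cap\supp b)\cup\supp e,
\]
which is a compact subset of $\Omega\setminus\CR$. Let $c\in C_0^\infty(\Omega\setminus\CR)$ be $1$ near this set. From the equation and the bound on $\im\lambda$ we get
\[
-\Big\la\frac ih[P,M]u,u\Big\ra=-\frac2h\im\la f,Mu\ra-\frac2h\im\lambda\,\|Qu\|^2\le\frac2h|\la f,Mu\ra|+\Oh(h^\infty).
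\]
We insert \eqref{e:split}, use
\[
2h^{-1}|\la v,B^*Mu\ra|\le k^2h^{-2}\|v\|^2+k^{-2}\|B^*Mu\|^2,
\]
and apply the sharp G\aa rding inequality to $D$. The terms containing $B^*Mu$ cancel, and we are left with
\begin{equation}\label{e:key}
\|Au\|^2\le\frac{k^2}{h^2}\|v\|^2+\frac2h|\la f_1,Mu\ra|+\|\Op(e)u\|^2+Ch\|\Op(c)u\|^2+\Oh(h^\infty).
\end{equation}

To prove (1), take $c_1,c_2\in C_0^\infty(\Omega)$ as follows. The function $c_1$ is $1$ near $\CR\cap\overline U$, and it is supported in the open set where $f$ is $\Oh(1/m)$ and $u$ is $\Oh(m/h)$. The function $c_2$ is $1$ near $\overline U$. Then \eqref{e:split} holds with
\[
b=c_2(1-c_1),\qquad v=\Op(c_2)f,\qquad f_1=\Op(c_1)f.
\]
We have $\|v\|=\Oh(1)$, $\la f_1,Mu\ra=\Oh(h^{-1})$ and $\|\Op(e)u\|=\Oh(h^{-1})$, so
\[
\|Au\|^2\le Ch^{-2}+Ch\|\Op(c)u\|^2.
\]
Recall that $a\in C_0^\infty(\Omega\setminus\CR)$ was arbitrary. Thus, if $u$ is $\Oh(h^{-s})$ on $\Omega\setminus\CR$, then it is $\Oh(h^{-\max(1,s-1/2)})$ there. The premise holds for some $s$, because $K$ is compact and $u$ is polynomially bounded. Finitely many steps give (1).

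Under the hypotheses of (2), part (1) applies and gives $\|\Op(c)u\|=\Oh(h^{-1})$. Now use \eqref{e:key} with the given $b$ and $v$ and with $f_1=0$. We obtain $h^2\|Au\|^2\le k^2+o(1)$, and $k>\kappa_K(a,b)$ was arbitrary.
\end{proof}

\begin{rem}\label{r:DV}
We explain how to recover \cite[Theorem 1.3]{DV}. There $\re\lambda$ lies in a compact interval $I$, and $\Gamma\subset p^{-1}(I)$ is a compact invariant set with neighborhoods $W_0\Subset W$. We take isolation to mean that $\Gamma$ is the largest invariant subset of $p^{-1}(I)\cap\overline{W_0}$; the finiteness of the escape times in \cite[Lemma 4.3]{DV} uses this. Let $\Gamma_\pm$ consist of the points tending to $\Gamma$ as $t\to\mp\infty$. It is assumed that $f$ is $\Oh(1)$ on $W$ and $\Oh(h^\infty)$ on $\overline{W_0}$, and that $u$ is $\Oh(h^{-1})$ on $W\cap\Gamma_-\setminus\overline{W_0}$.

Let $K$ be the set of points of $\overline{W_0}$ where $u$ is not $\Oh(h^{-1})$. By ellipticity $K\subset p^{-1}(I)$, and so $\CR(K)\subset\Gamma$. Suppose that the backward bicharacteristic from $\rho\in K$ stays in $W_0$, and that a point of $K\setminus W_0$ precedes $\rho$. Cut the corresponding $\eps_j$-orbits at their last visits to $\partial W_0$, and let $\sigma\in K\cap\partial W_0$ be a limit of the cutting points. The remaining durations tend to infinity, since $\sigma$ is not on the backward bicharacteristic from $\rho$. So the forward bicharacteristic from $\sigma$ stays in $K$, and $\sigma\in\Gamma_-\setminus\Gamma$. The backward bicharacteristic from $\sigma$ then reaches $W\cap\Gamma_-\setminus\overline{W_0}$ before leaving $W$. Propagation of singularities gives $\sigma\notin K$, a contradiction.

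Theorem~\ref{t:main}(1), applied on $W_0$, now shows that $u$ is $\Oh(h^{-1})$ at every point of $\Gamma_+\setminus\Gamma$ whose backward bicharacteristic stays in $W_0$. As in \cite{DV}, propagation of singularities continues the bound along $\Gamma_+$. If instead $f$ is only $\Oh(1)$ and $u$ is $\Oh(m^2/h)$ on $W$, the same argument applies to $u/m$ and gives \cite[Theorem 4]{DV2}.
\end{rem}

\section{Application to resolvent estimates}\label{s:app}

\subsection{Proof of Theorem~\ref{t:res}}

Convexity keeps pseudo-orbits from making use of the region near infinity.

\begin{lem}\label{l:convex}
\begin{enumerate}
\item For all $s\ge r_1$ we have $\kappa_{\Sigma_s}(a,b)=\kappa(a,b)$.
\item Let $s\ge r_0$ and $K'=\Sigma_{s+2}\setminus\{r>s,\ H_pr<0\}$. Along $K'$, no point with $r=s+2$ precedes a point with $r\le s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $s_1\in(r_0,r_1)$ greater than the maximum of $r$ on $\supp a\cup\supp b$. In \eqref{e:kappa} it is enough to consider curves with endpoints in these supports. For small $\eps$, such $\eps$-orbits along $\Sigma_s$ stay in $\{r<s_1\}$. Otherwise, passing to the limit near the times at which $r$ is largest would give a bicharacteristic on which $r$ has a local maximum of at least $s_1$, contrary to \eqref{e:convex}. So they are $\eps$-orbits along $\Sigma_{r_1}$.

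(2) If the claim fails, pass to the limit on short intervals ending at the first time at which $r=s+1$. This gives a bicharacteristic segment in $K'$ on which $r\ge s+1$, with equality at the final point. On it $H_pr\ge0$, so $r$ is constant. This again contradicts \eqref{e:convex}.
\end{proof}

In view of Lemma~\ref{l:finite}, it remains to prove the estimate when $\kappa(a,b)<\infty$. Let $v=v(h)$ be any family of unit vectors, and put $f=\Op(b)v$ and $u=R_h(\lambda)f$. Choose $s\ge r_1$ so that $f$ is supported in $\{r\le s\}$. We work along the set $K'$ of Lemma~\ref{l:convex}, with $\CR=\CR(K')$ and $W=\{r<s+2\}$. Since $\kappa_{K'}(a,b)\le\kappa(a,b)$, condition \eqref{e:cond} holds along $K'$. By ellipticity and the outgoing condition, $u$ is $\Oh(1)$ on $W\setminus K'$ and $\Oh(h^\infty)$ on $W\setminus(K'\cup\supp b)$.

Let $\Omega_0$ be the set which Theorem~\ref{t:main} associates to the open set $W\setminus\supp b$. We claim that $u$ is $\Oh(h^\infty)$ on $\Omega_0$. On $\Omega_0\setminus\CR$ this follows from Theorem~\ref{t:main}(1), applied to $h^{-N}u$ for every $N$. Given $\rho\in\Omega_0\cap\CR$, let $C_\eps$ be the set of points of $\CR$ from which an $\eps$-orbit leads to $\rho$. By Lemma~\ref{l:dyn}(2), both $C_\eps$ and $\CR\setminus C_\eps$ are compact. By Lemma~\ref{l:dyn}(1), $C_\eps\subset\Omega_0$ for small $\eps$. Take $q\in C_0^\infty(\Omega_0)$ equal to $1$ near $C_\eps$ and to $0$ near $\CR\setminus C_\eps$. Then $\supp dq\subset\Omega_0\setminus\CR$, and so
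\[
(P-\lambda)\Op(q)u=\Op(q)f+[P,\Op(q)]u=\Oh(h^\infty).
\]
Here $\Op(q)u$ is smooth and supported in a fixed compact set. Applying $R_h(\lambda)$ and the polynomial bound gives $\Op(q)u=\Oh(h^\infty)$, which proves the claim.

By \eqref{e:cond} and Lemma~\ref{l:convex}(2), $\CR\cap\supp a\subset\Omega_0$. Take $\psi\in C_0^\infty(\Omega_0;[0,1])$ equal to $1$ near this set, so that $\Op(\psi a)u=\Oh(h^\infty)$. For the same two reasons, $\supp a$ is disjoint from the future of $(K'\setminus W)\cup(\CR\cap\supp b)$. Theorem~\ref{t:main}(2) therefore applies to $(1-\psi)a$ on the open set $W\setminus(\CR\cap\supp b)$, and gives
\[
\limsup_{h\to0}h\|\Op(a)u\|\le\kappa_{K'}((1-\psi)a,b)\le\kappa(a,b).
\]
Choosing $v(h)$ to be nearly extremal for each $h$ completes the proof. \qed

\begin{rem}\label{r:DVres}
In \cite[Theorem 1.1]{DV}, $\supp a$ misses the trapped set, and $\supp b$ misses each component of it which meets the closure of the backward flowout of $\supp a$. A pair violating \eqref{e:cond} would then have $\rho\in\CR$. Take $\eps_j$-orbits from $\rho$ to $\rho'$ which begin with more and more loops at $\rho$, and remove final pieces whose durations tend to infinity slowly. A Hausdorff limit of what remains is a connected set of trapped points, containing both $\rho$ and a backward limit point of $\rho'$. This is excluded by the hypothesis on $b$.
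\end{rem}

\subsection{Proof of Theorem~\ref{t:sharp}}

We write $\I_\gamma$ for $\I_\gamma(a,b)$, and $P_w=P+w$ when $w$ is a potential. The first lemma bounds the resolvent from below along true bicharacteristics. Its use of Plancherel's theorem goes back to Kato \cite{Kato}.

\begin{lem}\label{l:lower}
Let $\gamma\colon[0,T]\to T^*X$ be a bicharacteristic of $p+w$ at energy $E$, and let $0<\eta=o(h)$. Then
\[
\liminf_{h\to0}\sup_{|\tau-E|\le h^{1/4}}h\|\Op(a)(P_w-\tau-i\eta)^{-1}\Op(b)\|\ge\|\I_\gamma\|.
\]
\end{lem}

\begin{proof}
Let $\psi$ be a normalized, compactly supported Gaussian coherent state centered at $\gamma(0)$, and put $\psi(t)=e^{-it(P_w-E)/h}\psi$. Then $\|(P_w-E)\psi\|=\Oh(h^{1/2})$. By Egorov's theorem, for $c\in C_0^\infty(T^*X)$,
\[
\Op(c)\psi(t)=c(\gamma(t))\psi(t)+o(1)\quad\text{uniformly on }[0,T].
\]
For functions $\Psi\colon\R\to L^2(X)$ define
\[
S\Psi(t)=\int_{-\infty}^t\Op(a)e^{-i(t-s)(P_w-E-i\eta)/h}\Op(b)\Psi(s)\,ds.
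\]
This operator is bounded from $L^1_tL^2$ to $L^\infty_tL^2$, uniformly in $h$. If $\phi\in C_0^\infty(0,T)$ and $\Psi(t)=\phi(t)\psi(t)$, then $S\Psi(t)=(\I_\gamma\phi)(t)\psi(t)+o(1)$ on $[0,T]$.

Put $\Psi_1=\theta(h^{3/4}D_t)\Psi$, where $\theta\in C_0^\infty((-1,1);[0,1])$ and $\theta(0)=1$. Then $\|\Psi_1\|_{L^2_tL^2}\le\|\phi\|$ and
\[
\|\Psi_1-\Psi\|_{L^1_tL^2}\le Ch^{3/4}\|\partial_t\Psi\|_{L^1_tL^2}=\Oh(h^{1/4}).
\]
Hence $\|S\Psi_1\|_{L^2_tL^2}\ge\|\I_\gamma\phi\|-o(1)$. Under the transform $\Psi\mapsto\int e^{it\sigma}\Psi(t)\,dt$, the operator $S$ becomes multiplication by
\[
-ih\Op(a)(P_w-E-h\sigma-i\eta)^{-1}\Op(b),
\]
and the transform of $\Psi_1$ is supported in $|h\sigma|\le h^{1/4}$. The lemma follows from Plancherel's theorem.
\end{proof}

Next we turn pseudo-orbits into bicharacteristics. We use the following elementary fact. Let $c$ be an embedded compact arc or circle in a Riemannian manifold, and let $\omega$ be a smooth covector field along $c$ with $\omega(\dot c)=0$. Then there is a smooth function $w$, supported in any prescribed neighborhood of $\supp\omega$, with
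\begin{equation}\label{e:extend}
w=0\text{ and }dw=\omega\text{ along }c,\qquad\|w\|_{C^1}\le C\sup|\omega|,
\end{equation}
where $C$ is an absolute constant. Indeed, extend $c$ and $\omega$ slightly past any endpoints, with $\omega$ compactly supported and $\sup|\omega|$ at most doubled. For $\nu$ normal to $c$ put $w(\exp_{c(t)}\nu)=\omega(t)(\nu)\,\theta(|\nu|/s)$, where $\theta$ is a fixed cutoff equal to $1$ near $0$. The normal derivatives of $w$ are $\Oh(\sup|\omega|)$, while $w$ and its tangential derivative tend to $0$ with $s$. So it suffices to take $s$ small.

\begin{lem}\label{l:realize}
Let $\dim X\ge2$ and $\delta>0$, and let $\eps$ be sufficiently small. For every $\eps$-orbit $\gamma$ along $K=\Sigma_{r_1}$ there are $w\in\PP_\delta$ and a bicharacteristic of $p+w$ at energy $E$ which, after a change of time with derivative in $(1-\delta,1+\delta)$, stays within $\delta$ of $\gamma$. If $\gamma$ is closed and has duration at least $1$, the bicharacteristic can be taken closed. If $V<E$, then $w$ can be taken to be a potential as in Theorem~\ref{t:sharp}.
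\end{lem}

\begin{proof}
If $T<1$ we take $w=0$ and use Gronwall's inequality. So let $T\ge1$. When $\gamma$ is closed, all curves below are regarded as maps of a circle.

We first flatten $p$ near the critical set $Z=\{p=E,\ dp=0\}$, which is a compact subset of $\{r<r_0\}$ by \eqref{e:convex}. For small $\eta>0$ take $\theta\in C_0^\infty(Z^{3\eta};[0,1])$ equal to $1$ on $Z^{2\eta}$, with $|d\theta|\le C/\eta$, and put $w_0=\theta\,(E-p)$. Then $\|w_0\|_{C^1}\le C\eta$, and $p+w_0=E$ on $p^{-1}(E)\cup Z^{2\eta}$. Let $Y$ be a compactly supported vector field with $Yp=1$ near $K\setminus Z^\eta$, and put
\[
\Pi(\rho)=\exp\big((E-p(\rho))Y\big)(\rho).
\]
This map sends a neighborhood of $K$ into $p^{-1}(E)\cup Z^{2\eta}$. On $K$ it is the identity and $d\Pi=I-Y\otimes dp$, so $d\Pi(H_p)=H_p$ there. Thus $c=\Pi\circ\gamma$ is within $C_\eta\eps$ of $\gamma$ and satisfies $|\dot c-H_p(c)|\le C_\eta\eps$.

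Near $K$ the rank of $d\Pi$ is at least $2\dim X-1\ge3$. By smoothing $\gamma$ and putting it in general position, we may therefore assume that $c$ is a smooth embedding. Let $\omega$ be the covector field along $c$ which corresponds to $\dot c-H_{p+w_0}(c)$ under the identification of $df$ with $H_f$. Then $|\omega|\le C\eta+C_\eta\eps$, and $\omega(\dot c)=0$ because $p+w_0$ is constant on $c$. Take $w_1$ from \eqref{e:extend}. Then $c$ is a bicharacteristic of $p+w_0+w_1$ at energy $E$. Choosing first $\eta$ and then $\eps$ small proves the lemma, apart from its last assertion.

Now let $V<E$. For a curve $x(t)$ in $X$ write
\[
G=D_t\dot x+2\nabla V,\qquad\mathcal E=\tfrac14|\dot x|^2+V,\qquad\text{so that}\quad\dot{\mathcal E}=\tfrac12g(G,\dot x).
\]
The lift $(x,\frac12\dot x^\flat)$ is a bicharacteristic of $p$ exactly when $G=0$. Divide $[0,T]$ at times $t_j$ with gaps in $[\frac12,1]$, and let $x_j$ be the projection of the bicharacteristic which at time $t_j$ passes through a point of $K$ within $\eps$ of $\gamma(t_j)$. On $[t_j,t_{j+1}]$ the curves $x_j$ and $x_{j+1}$ are $\Oh(\eps)$-close in $C^2$. Interpolating between them along short geodesics, by means of a fixed cutoff, gives a smooth curve $x$ whose lift is $\Oh(\eps)$-close to $\gamma$ and for which
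\begin{equation}\label{e:force}
|G|+|\mathcal E-E|\le C\eps.
\end{equation}
Its speed is bounded below because $V<E$. After an arbitrarily small $C^2$ perturbation, its only self-intersections are finitely many transversal double points at interior times, and there are none if $\dim X\ge3$.

The change of time with derivative $\vartheta=((\mathcal E-V)/(E-V))^{1/2}$ makes $\mathcal E$ identically $E$. It preserves \eqref{e:force}, because $\vartheta-1$ and $\dot\vartheta$ are $\Oh(\eps)$. After making this change, let $t_*$ be a time at which $x$ passes through a double point. Let $x_*$ be the solution of $G=0$ with the same position and velocity at $t_*$. In local coordinates, replace $x$ by
\[
x-\theta((t-t_*)/s)\,(x-x_*),
\]
with $\theta$ a fixed cutoff equal to $1$ near $0$. This changes $\dot x$ by $\Oh(\eps s)$ and $\ddot x$ by $\Oh(\eps)$, so for small $s$ it preserves \eqref{e:force} and the set of double points. Do this at each such time, and then restore $\mathcal E=E$ as before.

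Now $G$ is normal to $x$, is $\Oh(\eps)$, and vanishes near the times of the double points. Remove short intervals around those times, and apply \eqref{e:extend} to each remaining arc with $\omega=-\frac12G^\flat$. We choose the supports disjoint from each other and from the rest of the curve. The sum is a potential $w$ with $\|w\|_{C^1}\le C\eps$, for which $w=0$ and $D_t\dot x=-2\nabla(V+w)$ along $x$.
\end{proof}

We can now prove the theorem. If $\kappa(a,b)<\infty$, choose $\psi_a,\psi_b$ equal to $1$ near $\supp a,\supp b$ with $\kappa_K(\psi_a,\psi_b)<\infty$. If a curve $\tilde\gamma$ stays within a small distance $\delta$ of an $\eps$-orbit $\gamma$, then $|a(\tilde\gamma)-a(\gamma)|\le C\delta\psi_a(\gamma)$, and likewise for $b$. So for small $\eps$,
\begin{equation}\label{e:stable}
\|\I_{\tilde\gamma}-\I_\gamma\|\le C\delta,
\end{equation}
with $C$ independent of the duration. Apply Lemmas~\ref{l:realize} and~\ref{l:lower} to $\eps$-orbits with $\|\I_\gamma\|\ge\kappa(a,b)-\delta$. We obtain $w\in\PP_\delta$ with $\liminf N_h(w)\ge\kappa(a,b)-C\delta$.

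Suppose instead that \eqref{e:cond} fails for a pair with $b(\rho)a(\rho')\ne0$. Take an $\eps$-orbit from $\rho$ to $\rho'$ with $n$ loops at whichever point is chain recurrent. For $n$ large, \eqref{e:rankone} gives $\|\I_{\tilde\gamma}\|\ge c\sqrt n$ for all curves $\tilde\gamma$ within a fixed small distance of it, with $c>0$ independent of $\eps$ and $n$. The same two lemmas then show that the limits in (1) are infinite. In the situation of (2), Lemma~\ref{l:realize} provides a closed bicharacteristic through a point where $ab\ne0$. Traversing it repeatedly and applying Lemma~\ref{l:lower} gives $N_h(w)\to\infty$.

For the upper bound in (1), note that the proof of Theorem~\ref{t:res} applies without change to $P_w$. Its resolvent has norm at most $h^{-2}$, and by \S\ref{s:out} it is convex at infinity and outgoing once $r_0$ is replaced by a larger $s$, independent of $w$. Given $\eps$, if $\delta$ is small and $w\in\PP_\delta$, then every $\eps/2$-orbit of $p+w$ along $\{p+w=E,\ r\le s+1\}$ is an $\eps$-orbit of $p$ along $\Sigma_{s+1}$. Hence the second limit in (1) is at most $\kappa_{\Sigma_{s+1}}(a,b)$, which equals $\kappa(a,b)$ by Lemma~\ref{l:convex}. The same arguments apply to potentials.

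For (3), Theorem~\ref{t:res} and Lemma~\ref{l:lower} reduce the claim to $\kappa\le\kappa_0$. Let $\Gamma$ be the trapped set. Since $\CR\subset\Gamma$, the constant $\kappa$ is finite. Take $\eps_j$-orbits $\gamma_j$ of durations $T_j$ with $\eps_j\to0$ and $\|\I_{\gamma_j}\|\to\kappa$. Composing with $\Pi$, where now $Z=\emptyset$, and using \eqref{e:stable}, we may assume that they lie in $p^{-1}(E)$. If $T_j$ is bounded along a subsequence, we pass to the limit and are done. So let $T_j\to\infty$.

We use the shadowing lemma for flows \cite[Chapter 5]{FH}: a hyperbolic set has a neighborhood $U$ such that, for every $\delta>0$ and all sufficiently small $\eps$, each $\eps$-orbit segment in $U$ stays within $\delta$ of a true orbit segment after an increasing change of time. Take $U$ disjoint from $\supp a\cup\supp b$. There is $T$ such that $\gamma_j([T,T_j-T])\subset U$ for large $j$, since otherwise passing to the limit would produce a trapped point outside $U$. Along a subsequence, the restrictions of $\gamma_j$ to $[0,T]$ and $[T_j-T,T_j]$ converge to bicharacteristic segments $\gamma^-$ and $\gamma^+$. Then $\kappa$ is the norm of $\I$ for the broken curve which runs through $\gamma^-$ and then $\gamma^+$. Shadow the middle part of $\gamma_j$, and extend the shadowing segment by time $T$ at both ends. The two end pieces of the resulting bicharacteristics converge to $\gamma^-$ and $\gamma^+$. Restricting $\I$ to these pieces gives $\kappa_0\ge\kappa$. \qed

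\subsection{Losses at wandering points}\label{s:example}

Let $X=\R/2\pi\Z$, $\mu(x)=1-\cos x$, and $p=\mu(x)\xi$. The flow has $\dot x=\mu(x)$, so every point with $x\ne0$ is wandering. However, the zero section $K$ satisfies $\CR(K)=K$, because an $\eps$-orbit can cross the rest point. Consider the self adjoint operators
\[
P_j=\tfrac12(\mu_jhD_x+hD_x\mu_j),\qquad\mu_0=\mu,\quad\mu_1=\mu+h.
\]
Both have principal symbol $p$.

The function $u=(\mu+h)^{-1/2}$ solves $P_1u=0$ and obeys $|\partial_x^nu|\le C_nh^{-(n+1)/2}$, so it is $\Oh(h^\infty)$ off $K$. Thus $h^{-2}u$ satisfies the hypotheses of Theorem~\ref{t:main}(1) with $W=T^*X$ and $f=0$. Since $u\to\mu^{-1/2}$ for $x\ne0$, the family $h^{-2}u$ is not $\Oh(h^{-1})$ at any wandering point of $K$. Hence $\CR(K)$ cannot be replaced by the nonwandering set.

The resolvents of the two operators have different sizes. Let $\chi\in C_0^\infty(X\setminus\{0\};\R)$ be nonzero. The substitution $dt=dx/\mu$ makes $P_0$ unitarily equivalent to $hD_t$ on $\R$, so by \S\ref{s:line},
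\[
h\|\chi(P_0-ih^2)^{-1}\chi\|\to\frac2\pi\int\frac{\chi^2}\mu\,dx.
\]
This is the value predicted by true bicharacteristics. On the other hand $\|u\|^2=2\pi(2h+h^2)^{-1/2}$, and the spectral theorem, applied to the imaginary part of the resolvent, gives
\[
h\|\chi(P_1-ih^2)^{-1}\chi\|\ge\frac{\|\chi u\|^2}{h\|u\|^2}\ge ch^{-1/2}.
\]

\section{The outgoing condition}\label{s:out}

By \eqref{e:convex}, the backward bicharacteristic from a point of $\{p=E,\ r>s,\ H_pr<0\}$, where $s\ge r_0$, stays in $\{r>s\}$ and escapes to infinity. A polynomially bounded resolvent which is semiclassically outgoing in the sense of \cite[\S2]{DV} is therefore outgoing in our sense, as one sees by applying that condition to $h^{-N}f$ for every $N$. By \cite[\S6.2]{DV} this covers asymptotically conic and even asymptotically hyperbolic manifolds, with $V\in C_0^\infty(X)$ and $E>0$. In both cases \eqref{e:convex} holds with $r$ the reciprocal of a boundary defining function.

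Both conditions survive the perturbations of Theorem~\ref{t:sharp}. Choose $s>r_1+1$ so that $P_w-P$ takes values in functions supported in $\{r\le s\}$ for all admissible $w$. Then \eqref{e:convex} holds for $p+w$ with $s$ in place of $r_0$. If $\im\lambda=h^2$ and $u=(P_w-\lambda)^{-1}f$, then
\[
u=R_h(\lambda)\big(f-(P_w-P)u\big).
\]
The term $(P_w-P)u$ is polynomially bounded and supported in $\{r\le s\}$, so the resolvent of $P_w$ is outgoing as well.

Finally we prove \eqref{e:catenoid}. The catenoid is asymptotically conic, its trapped set consists of two hyperbolic orbits over the neck, and its resolvent is polynomially bounded on the real axis \cite{c07,c08}. Take $E=1$ and $a=b=\chi\,\psi(p)$, with $\psi\in C_0^\infty(\R;[0,1])$ equal to $1$ near $1$. By ellipticity, replacing $\chi$ by $\Op(a)$ changes the cutoff resolvent by $\Oh(1)$. Bicharacteristics have speed $2$, so $\kappa=\kappa_0$ is the right side of \eqref{e:catenoid}, and Theorem~\ref{t:res} gives the upper bound. For each $h$ the cutoff resolvent is continuous up to the real axis. Taking $\eta(h)$ small enough, we see that Lemma~\ref{l:lower} also holds with $i0$ in place of $i\eta$. Replacing $h$ by $h/\sqrt\tau$ moves the energy from $\tau$ to $1$, and this gives the lower bound.

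\end{document}
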